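\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Ind}{\mathrm{Ind}\,}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\sD}{\mathsf{D}}

\begin{document}

\begin{center}
{\LARGE\bf Anti-symmetric Tensor Matter on Superspace for Arbitrary $N_T$:
Observables and Correlation Functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We couple the Avdeev-Chizhov tensor field to topological Yang-Mills theory with
any number $N_T$ of shift supersymmetries, and we determine what the coupled
theory computes. The matter action is Weyl invariant and has a traceless,
$Q_1\cdots Q_{N_T}$-exact energy-momentum tensor. We obtain the complete
equivariant cohomology for every $N_T$, which also settles a question left open
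for the pure gauge theory. The matter integral is evaluated to all orders in the
quartic coupling. Its class is $1$ for $N_T\geq2$, while for $N_T=1$ it is the
equivariant Euler class of plus or minus the index bundle of the signature
operator. In the latter case we sum the $SU(2)$ correlation functions, defined by
Donaldson's prescription, over all instanton numbers on manifolds of simple type.
\end{abstract}

\section{Introduction}

Topological gauge theories compute invariants of four-manifolds \cite{Witten},
and every matter multiplet that can be coupled to them is a possible source of
further invariants. An unusual candidate is the anti-symmetric rank-two tensor
with no gauge symmetry of its own. It occurs in conformal supergravity \cite{FT}
and was proposed as a matter field by Avdeev and Chizhov \cite{AC}; the
non-Abelian model is given in \cite{LRS}.

Geyer and M\"ulsch \cite{GM} coupled this field to topological Yang-Mills
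theories with $N_T=1$ and $2$. Spalenza, Ney and Helay\"el-Neto \cite{SNH} then
treated $N_T=2$ in the superspace of Horne \cite{Horne}. Both works conclude that
the action and the energy-momentum tensor are $Q$-exact. Neither evaluates a
correlation function, and \cite{SNH} leaves the observables to be classified.
Without matter, actions are known for every $N_T$ \cite{BT,CPS1}, and the
observables are classified for $N_T=1$ \cite{Boldo}. For general $N_T$,
Constantinidis, Piguet and Spalenza \cite{CPS2} found a family of observables,
but left open whether it exhausts the equivariant cohomology.

Our purpose is to go from $Q$-exactness to the content of the theory, for all
$N_T$. We first build the matter action, correcting on the way the multiplet and
the curvature coupling of \cite{SNH}. We then compute the equivariant cohomology,
eqs.~(\ref{mattertrivial}) and (\ref{classification}): matter adds nothing to it,
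and the family of \cite{CPS2} is complete. Next we integrate the matter out,
eq.~(\ref{Zmatter}). It decouples for every $N_T\geq2$, the case of \cite{SNH}
included, but not for $N_T=1$. There we obtain a closed generating function,
eq.~(\ref{final}), whose value with no insertions already separates infinitely
many smooth structures on $K3$. The classification is purely algebraic. The
matter integral is defined by a supersymmetric mode cut-off, as a power series in
the quartic coupling, and the last step uses Donaldson's treatment of small
instantons.

\section{The Super-connection and the Shift Algebra}

Let $X$ be a closed oriented Riemannian four-manifold, $G$ a compact group, and
$N=N_T$. With odd coordinates $\theta^1,\dots,\theta^N$, the super-connection
and the shift supersymmetries are
\begin{equation}
\hat A=A(x,\theta)+E_I(x,\theta)\,d\theta^I,\qquad Q_I\hat A=\partial_I\hat A .
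\end{equation}
We write $D_I=\partial_I+E_I$, and $\nabla_\mu$ for the derivative built from $A$
and the Levi-Civita connection. Each component of $\hat A$ has a weight
$\bs=(s_1,\dots,s_N)$, where $s_I\geq0$ counts the factors $\theta^I$ and
$d\theta^I$ that it multiplies. The charge $Q_I$ adds the unit vector
$\mathbf e_I$ to the weight, and $|\bs|=\sum_Is_I$ is the SUSY number.

Supergauge invariant functionals are the same as gauge invariant functionals in
the Wess-Zumino gauge $\theta^IE_I=0$ \cite{CPS2}. For $N=1$ this gauge leaves
$A=a+\theta\psi$ and $E=\theta\phi$, with
\begin{equation}
Qa=\psi,\qquad Q\psi=-D_a\phi,\qquad Q\phi=0 .
\end{equation}

\section{The Gauge Action}

For the gauge sector we take the superspace action of \cite{BT,CPS1},
\begin{equation}
S_G=\int d^4x\,d^N\theta\,\sqrt g\;\mathrm{Tr}\{B^{\mu\nu}F^+_{\mu\nu}(A)+\cdots\},
\end{equation}
where $B$ is a self-dual multiplier superfield and the dots fix the remaining
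invariances. We shall only use that $S_G$ is supersymmetric, that it contains no
matter, and that for $N=1$ it is the Donaldson-Witten action.

The $N=1$ multiplet has a standard geometric reading \cite{BS}. Take a connection
on a bundle over $X\times Y$, with $Y$ compact. It gives a family of connections
$a$ on $X$, and $\psi$ and $\phi$ are the components of its curvature with one and
two legs along $Y$. Gauge invariant functionals become differential forms on $Y$,
and $Q$ becomes $d_Y$. The gauge sector integrates the resulting cohomology
classes over the moduli space of instantons \cite{Witten}.

\section{Tensorial Matter and its Index}

Let $\cE$ be the bundle associated with a unitary representation of $G$, and let
$\langle\ ,\ \rangle$ be the real part of its Hermitian product. In Riemannian
signature the two chiralities of the Avdeev-Chizhov field are independent
two-forms $T^\pm\in\Omega^\pm(\cE)$. Put
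\begin{equation}
j^\pm_\nu=\nabla^\mu T^\pm_{\mu\nu},\qquad
S_{\mu\nu}(T^-,T^+)=\langle T^-_{\mu\rho},T^{+}_{\nu}{}^{\rho}\rangle .
\end{equation}
Self-dual and anti-self-dual matrices commute and are orthogonal, so $S_{\mu\nu}$
is symmetric and traceless. The action is
\begin{equation}
S_{AC}=\int d^4x\sqrt g\,\{L_0+q\,S_{\mu\nu}S^{\mu\nu}\},\qquad
L_0(T^-,T^+)=\langle j^-_\nu,j^{+\nu}\rangle-\tfrac12R^{\mu\nu}S_{\mu\nu}.
\label{SAC}
\end{equation}

The Ricci term is known from conformal supergravity \cite{FT}. It is absent from
\cite{GM,SNH}, but Weyl invariance requires it. Indeed, let
$\delta g_{\mu\nu}=2\omega g_{\mu\nu}$ and
$\delta T^\pm_{\mu\nu}=\omega T^\pm_{\mu\nu}$. Then
$\delta j^\pm_\nu=-\omega j^\pm_\nu+\partial^\mu\omega\,T^\pm_{\mu\nu}$. The
symmetry of $S_{\mu\nu}$, applied with $\nabla T^+$ in place of $T^+$, gives
\[
\nabla^\nu S_{\nu\mu}=\langle j^{-\nu},T^+_{\mu\nu}\rangle
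+\langle T^-_{\mu\nu},j^{+\nu}\rangle .
\]
Hence the first term of $L_0$ varies by
$-\int\sqrt g\,S^{\mu\nu}\nabla_\mu\nabla_\nu\omega$. The second term cancels
this, because $\sqrt g\,S^{\mu\nu}$ is invariant and
$\delta R_{\mu\nu}=-2\nabla_\mu\nabla_\nu\omega-g_{\mu\nu}\Box\omega$. The quartic
term is invariant by itself.

In terms of the $L^2$ product, the kinetic action is $(T^-,PT^+)$, where
\begin{equation}
P=d_a^-d_a^*+(\hbox{order zero}):\ \Omega^+(\cE)\to\Omega^-(\cE).
\end{equation}
Consider the elliptic operators
$\mathcal D^\pm=d_a^*\oplus d_a^\pm:\Omega^1(\cE)\to\Omega^0(\cE)\oplus\Omega^\pm(\cE)$.
Up to terms of order zero,
\[
\mathcal D^-(\mathcal D^+)^*=d_a^*d_a\oplus P .
\]
So $P$ is elliptic. The family index of $d_a^*d_a$ vanishes, and therefore
$\Ind P=\Ind\mathcal D^--\Ind\mathcal D^+$. The operators $\mathcal D^-$ and
$(\mathcal D^+)^*$ are the positive-chirality Dirac operators twisted by
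$S^-\otimes\cE$ and $S^+\otimes\cE$, with $S^\pm$ the local spin bundles. Their
sum is the twisted signature operator, and the index theorem for families
\cite{AS} gives
\begin{equation}
\ch(\Ind P)=\int_X\ch(\cE)\Big(4+\frac{p_1(X)}3\Big)
=4\int_X\ch(\cE)+\sigma\,\ch(\cE_x).
\label{index}
\end{equation}
Here $\sigma$ is the signature of $X$ and $\cE_x$ is the restriction to a point
of $X$. The degree-zero part of (\ref{index}) is the known chiral anomaly of the
field \cite{BecT}.

\section{Supersymmetrization for Arbitrary $N_T$}

The $N=2$ superfield of \cite{SNH} is
$\Sigma^I=\lambda^I+\theta^I\varphi+\frac12\theta^2\zeta^I$, with
$Q_I\lambda_J=\varepsilon_{IJ}\varphi$ and $Q_I\varphi=-\zeta_I$. These rules give
$Q_1^2\lambda_2=-\varepsilon_{12}\zeta_1\neq0$, so the algebra does not close. The
symmetric part of the term linear in $\theta$ has to be kept, and we shall use
unconstrained superfields.

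Fix an integer $0\leq r\leq N$. Let $\alpha$ run over the $b=\binom Nr$ subsets of
$\{1,\dots,N\}$ with $r$ elements, and let $\bar\alpha$ be the complement. We
introduce $\cE$-valued superfields $\Sigma^+_\alpha$ and $\Sigma^-_\alpha$. The
first are self-dual, with Grassmann parity $(-1)^r$ and SUSY number $-r$. The
second are anti-self-dual, with parity $(-1)^{N-r}$ and SUSY number $r-N$. With
the notation of Appendix A, the combinations
\begin{equation}
\cT^+=\frac1b\sum_\alpha D_\alpha\Sigma^+_\alpha,\qquad
\cT^-=\frac1b\sum_\alpha\mathrm{sgn}(\alpha)\,D_{\bar\alpha}\Sigma^-_\alpha
\end{equation}
are even covariant superfields of SUSY number zero. The matter action is
\begin{equation}
S_M=\frac1b\sum_\alpha\int d^4x\,d^N\theta\sqrt g\,
\Big\{L_0(\Sigma^-_\alpha,\Sigma^+_\alpha)
+q\,S_{\mu\nu}(\Sigma^-_\alpha,\Sigma^+_\alpha)\,S^{\mu\nu}(\cT^-,\cT^+)\Big\}.
\label{SM}
\end{equation}
It is supergauge invariant, and supersymmetric off shell. On the configurations
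\[
\Sigma^+_\alpha=\theta^\alpha T^+,\qquad
\Sigma^-_\alpha=\mathrm{sgn}(\alpha)\,\theta^{\bar\alpha}T^-,\qquad\hat A=a,
\]
one has $\cT^\pm=T^\pm$, and (\ref{SM}) reduces to (\ref{SAC}). The case $N=2$,
$r=1$ has the odd doublets of \cite{SNH}, now completed. For $N=1$, $r=0$ the
superfields are $T^++\theta\lambda$ and $\xi+\theta T^-$, a multiplet smaller than
that of \cite{GM}.

The duality constraints depend on the metric, so the superfields must move when
the metric does. For $\delta g_{\mu\nu}=h_{\mu\nu}$ we set
\begin{equation}
\delta\Sigma_{\mu\nu}=\tfrac12\big(h_\mu{}^\rho\Sigma_{\rho\nu}
+h_\nu{}^\rho\Sigma_{\mu\rho}\big)-\tfrac18h^\rho{}_\rho\,\Sigma_{\mu\nu}.
\label{transport}
\end{equation}
This keeps the frame components $(\sqrt g)^{1/4}\Sigma_{mn}$ fixed, so it preserves
the constraints. It does not involve $\theta$, so it commutes with $Q_I$ and $D_I$.
The variation of (\ref{SM}), taken before the $\theta$-integration, is then
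$\frac12\int d^4x\sqrt g\,h^{\mu\nu}\Upsilon_{\mu\nu}$, with $\Upsilon_{\mu\nu}$ a
local, gauge invariant superfield. For $h_{\mu\nu}=2\omega g_{\mu\nu}$,
eq.~(\ref{transport}) is the Weyl transformation of Section 4, and the calculation
made there holds word for word for superfields. The matter energy-momentum tensor
thus obeys, off shell,
\begin{equation}
\Theta_{\mu\nu}=Q_N\cdots Q_1\Upsilon_{\mu\nu}\big|_{\theta=0},\qquad
\Upsilon^\mu{}_\mu=0 .
\label{stress}
\end{equation}

Finally, (\ref{SM}) is invariant under the flavour group $U(1)$ that multiplies
$\cE$ by a phase. As in \cite{LM}, we use it to introduce a twisted mass $m$. On
matter superfields we put
\begin{equation}
Q_1=\partial_1+2\pi im\,\theta^1,\qquad D_1=\partial_1+E_1-2\pi im\,\theta^1 .
\end{equation}
Covariance is preserved, and $Q_1^2$ becomes the flavour rotation $-2\pi im$. On
neutral functionals the shift algebra and (\ref{stress}) are unchanged.

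\section{The Complete Set of Observables}

Let $\cB$ be the space of supergauge invariant, flavour neutral polynomial
functionals of one of three kinds: local polynomials, their integrals over a fixed
cycle, or sums of products of such functionals. Following \cite{CPS2}, the
observables are the elements of the equivariant cohomology
\begin{equation}
H_N=\frac{\{\Delta\in\cB:\ Q_I\Delta=0\hbox{ for all }I\}}{Q_1\cdots Q_N\,\cB}.
\end{equation}
The charges preserve the degree $\mathcal N$ in the matter fields, so we may treat
each degree separately. Covariant multiplier superfields may be counted as matter.

We start with $\mathcal N>0$. Define odd derivations by
$\kappa^I\Sigma=-\theta^I\Sigma$ and $\kappa^I\hat A=0$. They commute with
supergauge and flavour transformations, so they act on $\cB$, and for every $m$
\begin{equation}
\{Q_I,\kappa^J\}=\delta_I^J\,\mathcal N .
\label{clifford}
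\end{equation}
Let $\Delta$ be annihilated by all the charges. Then $Q_I$ annihilates
$\kappa^{I-1}\cdots\kappa^1\Delta$, so that
$Q_I\kappa^I\cdots\kappa^1\Delta=\mathcal N\kappa^{I-1}\cdots\kappa^1\Delta$.
Using this for $I=N,\dots,1$, we find
\begin{equation}
\Delta=\mathcal N^{-N}\,Q_1\cdots Q_N\,\kappa^N\cdots\kappa^1\Delta .
\label{mattertrivial}
\end{equation}
{\it Every observable of positive degree in the matter fields is trivial.}

We turn to $\mathcal N=0$, where the space is the direct sum of the weight spaces
$\cB^{\bs}$. Vector fields on the odd directions act on $\hat A$ by Lie derivative.
They normalize the supergauge transformations, and hence act on $\cB$ (for $N=2$,
compare \cite{DM,KS}). For $I\neq J$, let $\kappa^I_J$ be the derivation
$\hat A\mapsto-\mathcal L_\xi\hat A$ with $\xi=\theta^I\theta^J\partial_J$, no sum
being taken. Since $\{\partial_I,\xi\}=\theta^J\partial_J$, we have
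$\{Q_I,\kappa^I_J\}=s_J$. Therefore
\begin{equation}
\hbox{$Q_I$ has no cohomology in weights with $s_J>0$ for some $J\neq I$.}
\label{acyclic}
\end{equation}
The remaining spaces $\cB^{\,l\mathbf e_I}$ contain only the multiplet
$(a,\psi_I,\phi_{II})$. They form the complex of the $N=1$ theory, whose
cohomology at SUSY number $l$ we call $H_1^l$. In particular, at weight zero the
problem is the same for all $N$.

Now fix a weight $\bn\neq0$ and relabel the charges so that $n_N\geq1$. We compute
$H_N^{\bn}$ by an elementary form of the Bernstein-Gelfand-Gelfand argument
\cite{BGG}. For $0\leq j\leq N$, let $C_j$ be the sum of the spaces $\cB^{\bs}$
with
\[
s_I<n_I\ \ (I\leq j),\qquad s_I\geq n_I\ \ (I>j).
\]
For $1\leq j\leq N$, let $U_j$ be defined by the same conditions, except that $s_j$
is left free. These spaces are complexes, graded by $|\bs|$, with differential
$\sum_IQ_I$; terms that leave the allowed range are dropped. There are exact
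sequences
\begin{equation}
0\to C_{j-1}\to U_j\to C_j\to0 .
\label{ses}
\end{equation}
The connecting map $\delta_j:H^p(C_j)\to H^{p+1}(C_{j-1})$ selects the components
with $s_j=n_j-1$ and applies $Q_j$ to them.

Filter $U_j$ by $\sum_{I\neq j}s_I$. The filtration is finite in each degree, and
the differential on its quotients is $Q_j$. If $j<N$, every weight in $U_j$ has
$s_N\geq1$, so $U_j$ is acyclic by (\ref{acyclic}) and $\delta_j$ is an
isomorphism. The lowest degree of $C_0$ is $|\bn|$, and the cohomology there is the
space $Z^{\bn}$ of all cocycles of weight $\bn$. Writing $l=|\bn|-N+1$, we obtain
\begin{equation}
\delta_1\cdots\delta_{N-1}:\ H^l(C_{N-1})\ \xrightarrow{\ \sim\ }\ Z^{\bn}.
\label{iso}
\end{equation}

If some $n_I$ vanishes, then $C_{N-1}=0$ and there are no cocycles. Suppose that
all $n_I\geq1$. By (\ref{acyclic}) only the weights $(0,\dots,0,s_N)$ contribute to
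the cohomology of $U_N$, and projection onto them gives $H^l(U_N)\cong H_1^l$. The
top degree of $C_N$ is $l-1$, where it equals $\cB^{\bn-\mathbf1}$, with
$\mathbf1=(1,\dots,1)$. So (\ref{ses}) for $j=N$ yields the exact sequence
\[
\cB^{\bn-\mathbf1}\ \xrightarrow{\ \delta_N\ }\ H^l(C_{N-1})\to H^l_1\to0 .
\]
Under (\ref{iso}), the first arrow becomes
$\delta_1\cdots\delta_N=Q_1\cdots Q_N$, whose image is exactly the space of
trivial cocycles. {\it The equivariant cohomology, with or without matter, is
therefore}
\begin{equation}
H_N^{\bn}\cong
\begin{cases}
H_1^{|\bn|-N+1}&\hbox{if all }n_I\geq1,\\
H_1^0&\hbox{if }\bn=0,\\
0&\hbox{otherwise.}
\end{cases}
\label{classification}
\end{equation}

The representatives are explicit. Let $W$ be an $N=1$ observable of SUSY number
$l\geq1$. Evaluate it on the restriction of $\hat A$ to the line
$\theta^I=\epsilon^I\theta$, with commuting $\epsilon^I$:
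\[
W(a,\ \epsilon^I\psi_I,\ \epsilon^I\epsilon^J\phi_{IJ})
=\sum_{|\bs|=l}\epsilon^{\bs}\,W^{\bs}.
\]
This is annihilated by $\epsilon^IQ_I$, the translation along the line. Hence
$\sum_{\bs}W^{\bs}$ truncates to a cocycle of $U_N$ that projects onto $W$. In
degree $l$ it lies in $C_{N-1}$, and (\ref{iso}) sends it to
\begin{equation}
\Delta^{\bn}=Q_1\cdots Q_{N-1}\,W^{\bn-\mathbf1+\mathbf e_N}.
\label{reps}
\end{equation}
For local functionals and their integrals, $H_1$ is spanned by the
Donaldson-Witten observables \cite{Boldo}, and (\ref{reps}) is then the family in
eq.~(4.36) of \cite{CPS2}. That family is thus complete. For instance, when $N=2$
the observable $\mathrm{Tr}\,\phi^2$ produces four classes, of weights $(1,4)$,
$(2,3)$, $(3,2)$ and $(4,1)$.

\section{Integration of the Tensorial Matter}

Although matter brings no observables, it may change the measure of the gauge
theory. To see whether it does, we single out $Q=Q_1$ and choose the gauge
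$\sum_{I\geq2}\theta^IE_I=0$, which $Q$ preserves. Expanding in
$\theta^2,\dots,\theta^N$, we split $\hat A$ into the multiplet $(a,\psi,\phi)$ and
extra covariant $N=1$ superfields. The matter splits into $b\,2^{N-1}$ superfields
of each chirality, with lowest components $v^\pm$. The action reads
\begin{equation}
S_M=Q(\Xi_{kin}+\Xi_{int}),\qquad\Xi_{kin}=\sum\pm(v^-,Pv^+),
\end{equation}
where the sum runs over pairs of opposite parity. The polynomial $\Xi_{int}$
contains the quartic term and all terms with extra superfields, and we expand in
it as a formal power series. Any other invariant polynomial interaction, such as
the one of \cite{SNH}, may be added to it.

We now define the integral over a compact family $Y$ of backgrounds. Choose a
finite-rank subbundle $V^-$ of $\Omega^-(\cE)$ over $Y$ that is transverse to the
image of $P$, and put $V^+=P^{-1}V^-$. Since $P$ is elliptic, such bundles exist,
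$P$ pairs off all the remaining modes, and $[V^+]-[V^-]=\Ind P$ \cite{AS}. Our
cut-off restricts each $v^\pm$ to $V^\pm$. With a unitary connection of curvature
$F_V$ on $V=V^\pm$, each retained multiplet obeys
\begin{equation}
Qv=v',\qquad Qv'=-2\pi i\,Mv,\qquad M=m+\frac{i}{2\pi}F_V .
\label{cartan}
\end{equation}
The action is still $Q$ of a neutral polynomial in $v$ and $v'$, whose coefficients
are now forms on $Y$.

The kinetic term is linear in $\Sigma^-$. As usual for a multiplier, we integrate
its real components along the imaginary axis, which multiplies $\Xi_{kin}$ by $i$.
For the zero modes we take $m>0$ and add a $Q$-exact regulator, with
\[
\Xi_{reg}=\sum_{v\ \rm even}i\bar vv'+\sum_{v\ \rm odd}\bar vv'.
\]
The matter integral is then the value at $\tau=\tau'=1$ of
\begin{equation}
Z(\tau,\tau')=\int dv\,dv'\,
\exp\big\{-Q(\gamma\,\Xi_{reg}+i\tau\,\Xi_{kin}+\tau'\,\Xi_{int})\big\},\qquad\gamma>0 .
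\label{Zdef}
\end{equation}

Set $\tau'=0$ and drop the odd variables and the forms of positive degree. By
Appendix B, what remains of the action is
\[
\gamma\Big(2\pi m\sum_{v\ \rm even}|v|^2+\sum_{v\ \rm odd}|v'|^2\Big)
+i\tau\,(\hbox{real quadratic form}).
\]
The dropped terms are nilpotent. Each order of (\ref{Zdef}) in $\tau'$ is thus a
finite sum of convergent Gaussian moments, for every real $\tau$. The integration
commutes with $Q$, so $QZ=0$ and
\[
\partial_\tau Z=-iQ\!\int\Xi_{kin}\,e^{-Q(\cdots)},\qquad
\partial_{\tau'}Z=-Q\!\int\Xi_{int}\,e^{-Q(\cdots)} .
\]
It follows that $Z(1,1)-Z(0,0)$ is $Q$-exact, order by order in $\Xi_{int}$.

At $\tau=\tau'=0$ the integral factorizes. By (\ref{gauss}), a multiplet with odd
$v$ contributes the equivariant Euler class
\[
e_m(V)=\det M=\sum_jm^{\,\mathrm{rank}V-j}\,c_j(V),
\]
and one with even $v$ contributes its inverse. For $N\geq2$, half of the monomials
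in $\theta^2,\dots,\theta^N$ are even and half are odd, so the factors cancel within
each chirality. This is the mechanism of the balanced theories of \cite{DM}. For
$N=1$ there is one multiplet of each chirality, with opposite parities, and the
product is $[e_m(V^-)/e_m(V^+)]^{(-1)^r}$. {\it The matter integral is therefore}
\begin{equation}
Z=e_m(\Ind P)^{-\nu}+Q(\cdots),\qquad
\nu=\begin{cases}(-1)^r&\hbox{if }N=1,\\0&\hbox{if }N\geq2.\end{cases}
\label{Zmatter}
\end{equation}

This class does not depend on $q$, $\gamma$, the metric or the choice of $V^-$. By
(\ref{clifford}), a $Q$-closed insertion differs from its matter-free part by a
$Q$-exact term, so (\ref{Zmatter}) controls all such insertions. For $N\geq2$ the
class does not depend on $m$ either, and the tensor matter decouples from the
topological sector.

\section{The $SU(2)$ Correlation Functions for $N_T=1$}

Let $G=SU(2)$, and let the matter representation have integer weights $w_j$, equal
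to $\pm1$ for a doublet. We take $X$ simply connected, with $b_2^+\geq3$ odd and
Euler characteristic $\chi$, and put $\chi_h=(\chi+\sigma)/4$. We set $m=1$; the
dependence on $m$ follows from homogeneity. At instanton number $k$, the universal
second Chern class is
\[
c_2=u+\sum_i\mu_i\,\beta^i+k\,\mathrm{vol}_X .
\]
Here $u$ and $\mu_i$ are the point and surface observables, $\beta^i$ is a basis of
$H^2(X)$, and $\int_X\mathrm{vol}_X=1$. We work in rational cohomology, where the
obstruction to a universal doublet bundle plays no role \cite{Leness}. Put
$\Omega=\sum\mu_i\mu_j\int_X\beta^i\beta^j$. For any power series $\Phi$ we then
have
\begin{equation}
\int_X\Phi(c_2)=k\,\Phi'(u)+\tfrac12\,\Omega\,\Phi''(u).
\label{taylor}
\end{equation}

The Chern roots of $\cE$ are $w_jy$, with $y^2=-c_2$. Read degree by degree,
(\ref{index}) says that the sum of a power series $f$ over the Chern roots of
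$\Ind P$ equals
\[
4\int_X\sum_jF(w_jy)+\sigma\sum_jf(w_jy)\big|_x,\qquad F''=f .
\]
Take $f(y)=\log(1+y)$, and define
\begin{gather}
\ell(u)=\sum_{n\geq1}\frac{(-1)^{n-1}u^n}{2n(2n+1)}
=\tfrac12\log(1+u)+\frac{\arctan\sqrt u}{\sqrt u}-1,\nonumber\\
L(u)=\tfrac12\sum_jw_j^2\,\ell(w_j^2u),\qquad C(u)=\prod_j(1+w_j^2u)^{1/2}.
\end{gather}
Only the even part of $F$ contributes, and it equals
$-\sum_{n\geq1}y^{2n+2}/[2n(2n+1)(2n+2)]$. Hence $\sum_jF(w_jy)=\Phi(c_2)$ with
$\Phi'=-L$, and (\ref{taylor}) gives
\begin{equation}
e_1(\Ind P)^{-\nu}=C(u)^{-\nu\sigma}\exp\{4\nu k\,L(u)+2\nu\,\Omega\,L'(u)\}.
\label{euler}
\end{equation}
The corresponding class for the Dirac operator on a doublet was computed by Leness
\cite{Leness}.

The right-hand side is a series in Donaldson-Witten observables. We define its
integral over the non-compact moduli space by the Donaldson invariant $\sD_k$, as
is done in the pure theory. This linear functional is supported in degree
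$d_k=4k-3\chi_h$, where $\deg u=2$ and $\deg\mu_i=1$. For $h\in H_2(X)$, the
generating function of the correlators is
\begin{equation}
\mathcal Z(z;p,h)=\sum_{k\geq0}z^{4k}\,
\sD_k\big(e_1(\Ind P)^{-\nu}\,e^{pu+\mu(h)}\big).
\end{equation}
Write $\sD=\sum_k\sD_k$, and assume that $X$ has simple type, that is,
$\sD(u^2\,\cdot)=4\,\sD(\cdot)$. The theorem of Kronheimer and Mrowka \cite{KM}
provides finitely many classes $K\in H^2(X)$ and rational numbers $a_K$ such that
\begin{equation}
\sD\big((1+\tfrac u2)\,e^{\mu(h)}\big)=e^{h\cdot h/2}\sum_Ka_K\,e^{K\cdot h}.
\label{KM}
\end{equation}

Let $\varrho$ be a polynomial in the $\mu_i$ of degree $d_k-2j$. Since the $d_k$
differ by multiples of four, $\sD(u\varrho)$ vanishes for even $j$ and
$\sD(\varrho)$ vanishes for odd $j$. In both cases
$\sD_k(u^j\varrho)=2^j\,\sD((1+\frac u2)\varrho)$. So we may evaluate $\sD_k$ by
substituting $u\to2t^2$ and $\mu_i\to t\mu_i$, applying (\ref{KM}), and taking the
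coefficient $[t^{d_k}]$.

Under this substitution, the $\Omega$-term of (\ref{euler}) becomes
$e^{(1-J)\Omega/2}$, where
\begin{equation}
J=1-4\nu t^2L'(2t^2).
\end{equation}
An insertion of $\Omega$ acts on (\ref{KM}) as the Laplacian $\triangle$ of the
intersection form in the variable $h$, and
\[
e^{(1-J)\triangle/2}\,e^{h\cdot h/2+K\cdot h}
=J^{-b_2/2}\exp\frac{h\cdot h+2K\cdot h+(1-J)K\cdot K}{2J}.
\]
Both sides solve the same heat equation in $1-J$ and agree at $J=1$. The
coefficient of $z^{4k}$ in $\mathcal Z$ is then
$[t^{4k}]\,\mathcal G(t)\,e^{4k\nu L(2t^2)}$, with
\[
\mathcal G(t)=\frac{t^{3\chi_h}}{C(2t^2)^{\nu\sigma}\,J^{b_2/2}}\sum_Ka_K
\exp\Big\{2pt^2+\frac{t^2h\cdot h+2tK\cdot h+(1-J)K\cdot K}{2J}\Big\}.
\]

It remains to sum over $k$. Define $t=t(z)=z+\cdots$ by
\begin{equation}
z=t\,e^{-\nu L(2t^2)},
\end{equation}
so that $d\log z/d\log t=J$. Lagrange's inversion formula gives
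$\sum_nz^n[t^n]\,\mathcal G\,e^{n\nu L}=\mathcal G/J$. We keep the powers of $z$
divisible by four and use $\chi=b_2+2$. {\it For every matter representation, the
generating function is}
\begin{equation}
\begin{gathered}
\mathcal Z(z;p,h)=\frac14\sum_{j=0}^3\mathcal F(i^jz),\\
\mathcal F(z)=\frac{t^{3\chi_h}}{C(2t^2)^{\nu\sigma}\,J^{\chi/2}}\sum_Ka_K
\exp\Big\{2pt^2+\frac{t^2h\cdot h+2tK\cdot h+(1-J)K\cdot K}{2J}\Big\}.
\end{gathered}
\label{final}
\end{equation}

As an example, take one doublet and $r=0$. Then $C=1+2t^2$ and
$J=\arctan(\sqrt2\,t)/(\sqrt2\,t)$. For $K3$ we have $\chi=24$ and $\sigma=-16$, and
the sum in (\ref{KM}) is $1$. With $p=h=0$ and $t=z+z^3/3+\cdots$,
\[
\mathcal F=t^6(1+2t^2)^{16}J^{-12}=z^6+(2+32+8)z^8+\cdots,\qquad
\mathcal Z_{K3}=42\,z^8+\cdots .
\]
We can check this directly at $k=2$. The degree-two part of (\ref{euler}) is
$\frac{52}3u+\frac13\Omega$, while $\sD(u)=2$ and $\sD(\Omega)=22$, which again
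gives $42$.

A logarithmic transform of odd order $n$ turns $K3$ into a homeomorphic surface
$X_n$. The sum in (\ref{KM}) becomes $\sinh(f\cdot h)/\sinh(f\cdot h/n)$, where $f$
is the fibre class \cite{FS}. All the $K$ have square zero and $\sum_Ka_K=n$, so
\begin{equation}
\mathcal Z_{X_n}(z;0,0)=n\,\mathcal Z_{K3}(z;0,0)=42\,n\,z^8+\cdots .
\end{equation}
The partition function with tensor matter thus distinguishes all the $X_n$. That of
the pure $SU(2)$ theory vanishes on each of them, because $d_k=4k-6$ is never zero.

\section*{Concluding Remarks}

The coupling of Avdeev-Chizhov matter to topological Yang-Mills theory exists off
shell for every $N_T$, and its observables are given by (\ref{classification}). For
$N_T\geq2$ the matter changes neither the observables nor the class of the measure,
which answers in the negative the search for new observables proposed in
\cite{SNH}. For $N_T=1$ it inserts the class (\ref{Zmatter}), and the $SU(2)$
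correlators are expressed through the Donaldson invariants by (\ref{final}).

By (\ref{index}), one tensor multiplet with $r=0$ has the Euler class of four
hypermultiplets of equal mass, up to a function of the point observable. It needs
no spin structure. Such classes have also been integrated over moduli spaces of
sheaves \cite{GK} and compared with twisted QCD \cite{FM}. Those compactifications
treat small instantons differently, and we do not claim that they reproduce
(\ref{final}); for the size of such boundary effects see \cite{Leness}.
Equations (\ref{Zmatter}) and (\ref{euler}) do not depend on this choice. We have
not considered effects non-perturbative in $q$, nor the ghost mode of the
Minkowskian model.

\appendix
\section*{Appendices}

\section{Conventions}

Odd derivatives act from the left, and $\int d^N\theta=\partial_N\cdots\partial_1$.
The charges act on components as odd derivations and anticommute with $\theta^I$
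and $\partial_I$. For a subset $\alpha$, $\theta^\alpha$ is the product of its
coordinates in increasing order, and
$\theta^{\bar\alpha}\theta^\alpha=\mathrm{sgn}(\alpha)\,\theta^1\cdots\theta^N$. The
operator $D_\alpha$ is the anti-symmetrized product of the $D_I$ with $I\in\alpha$,
normalized by $D_\alpha\theta^\alpha=1$ when $E_I=0$ and $m=0$. The form
$\langle\ ,\ \rangle$ is extended bilinearly to odd fields, in the order written.
Instantons are anti-self-dual.

\section{Rules for the Gaussian Integration}

The following rules are those of the Mathai-Quillen formalism \cite{MQ}. From
(\ref{cartan}),
\begin{align*}
v\hbox{ even:}&\qquad Q(i\bar vv')=i\bar v'v'+2\pi\,\bar vMv,\\
v\hbox{ odd:}&\qquad Q(\bar vv')=\bar v'v'+2\pi i\,\bar vMv .
\end{align*}
In each case one integration is Gaussian and the other is a Berezin integral of the
same rank, so the powers of $\gamma$ cancel. We fix the constant in the measure of
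each mode so that
\begin{equation}
\int dv\,dv'\,e^{-\gamma Q(i\bar vv')}=\frac1{\det M}\quad(v\hbox{ even}),\qquad
\int dv\,dv'\,e^{-\gamma Q(\bar vv')}=\det M\quad(v\hbox{ odd}).
\label{gauss}
\end{equation}

On functions of $v$ and $v'$, the operator $Q$ is the sum of the covariant
derivative along $Y$, its action on the extra superfields, and the vector field
$v'\partial_v-2\pi i(Mv)\partial_{v'}$ together with its conjugate. The measure is
invariant under unitary changes of frame. The vector field has no divergence, so it
integrates to zero against a polynomial times a decaying Gaussian. Integration over
$v$ and $v'$ therefore commutes with $Q$.

\end{document}
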